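\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title[Boundary rectifiability via least multiplicity]
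{Boundary rectifiability and compactness of integral currents via least multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Federer--Fleming boundary rectifiability theorem. By the area formula, every Borel piece of the boundary projects to the coordinate planes with integer multiplicity. A piece of least multiplicity is a graph, and an integration by parts shows that part of it is the graph of a $BV$ map. The proof needs no slicing theory, blowup, isoperimetric inequality or induction on the dimension. The compactness theorem for integral currents follows with a few more lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The use of integral currents in the calculus of variations rests on two theorems of Federer and Fleming \cite{FF}. Both say that a current obtained by a weak operation, namely taking a boundary or a limit, is still a surface with integer multiplicity once the relevant masses are under control.

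This note contains an elementary proof of the first one.

\begin{theorem}[Boundary rectifiability]\label{thm:boundary}
Let $0\le k\le n-1$. If $S$ is an integer rectifiable $(k+1)$-current in $\R^n$ with $\M(S)+\M(\partial S)<\infty$, then $\partial S$ is integer rectifiable.
\end{theorem}

The same argument yields the second one. Neither statement assumes compact supports.

\begin{theorem}[Compactness]\label{thm:compactness}
Every sequence $(T_j)$ of integral $k$-currents in $\R^n$ with $\sup_j\big(\M(T_j)+\M(\partial T_j)\big)<\infty$ has a subsequence that converges weakly to an integral $k$-current.
\end{theorem}

Classically, Theorem \ref{thm:compactness} is derived from the Besicovitch--Federer structure theorem, and Theorem \ref{thm:boundary} follows from it by polyhedral deformation; see \cite{FF} and \cite[4.2.16]{Federer}. Solomon \cite{Solomon} replaced the structure theorem by multivalued functions, and White \cite{White89} replaced it by a blowup argument inside an induction on the dimension.

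The two most economical proofs known to us are more recent. One goes through the rectifiable slices theorem \cite{White99,AK,Jerrard,Lang}. In the version of Ambrosio and Kirchheim, which builds on an estimate of Jerrard and Soner \cite{JS}, one develops slicing for normal and for rectifiable currents, shows that the $0$-dimensional slices form a $BV$ map with respect to the flat norm, and proves that the atoms of such a map sweep out a rectifiable set. The other is due to Del Nin \cite{DelNin}. He maps $S$ to $\R^{k+1}$ by a cylindrical projection adapted to a Lebesgue point of the orientation of $\partial S$, proves a De Giorgi blowup theorem for $\Z$-valued $BV$ functions, pulls the tangent plane back, and concludes by the tangent cone criterion for rectifiability.

We use neither slices nor blowups. Instead we select a single sheet of $\partial S$ by minimizing an integer, and we write down a formula for that sheet. Besides basic measure theory, the proof of Theorem \ref{thm:boundary} quotes only the area formula and the fact that a Lipschitz function agrees with a $C^1$ function outside a small set.

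\subsection{Outline of the argument}
Write the points of $\R^n$ as $(x,y)\in\R^k\times\R^{n-k}$, and set $\pi(x,y)=x$. Let $\mu$ be the signed measure obtained by pairing $T=\partial S$ with $dx_1\wedge\dots\wedge dx_k$.
\begin{enumerate}
\item For every Borel set $A$, the measure $\pi_\#(\mu\restrict A)$ has an integer-valued density. This comes from the area formula on $S$.
\item Inside a set where $\mu\ge0$, choose $A$ so that the density takes the least possible positive value $m$, and no other positive value. Then $A$ is, up to a null set, the graph of its barycentre $b=\frac1m\pi_\#(y\one_A\mu)$.
\item Above a set of positive measure, $\one_A$ can be replaced in this formula by a smooth cutoff $\phi$, with no error. An integration by parts shows that $\pi_\#(y\phi\mu)$ is $BV$. Hence part of $A$ lies on a $C^1$ graph.
\item By exhaustion, countably many $C^1$ graphs over coordinate planes carry $T$. Another integration by parts shows that $T$ is tangent to them, and (1) gives the integer multiplicity.
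\end{enumerate}
Steps (2)--(4) apply to any normal current with property (1). To prove Theorem \ref{thm:compactness} we check that this property passes to the limit.

\subsection{The role of the least multiplicity}
A projection argument must deal with the many sheets, of either sign, that can lie above one point. The slicing proofs follow all of them at once, so they have to compare configurations of signed atoms in nearby fibres. Del Nin separates the sheets by zooming in, so he needs density bounds and uniqueness of blowups. We separate them with two properties of the integers. A nonempty set of positive integers has a least element, and this gives a piece that cannot be split vertically (Lemma \ref{lem:least}). A nonnegative integer smaller than $1$ is zero, and this makes an approximate cutoff exact (Lemma \ref{lem:cutoff}). No uniform estimate is required, since any piece of positive measure is enough for the exhaustion.

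These two lemmas are the contribution of this note, together with the rounding argument of Section \ref{sec:compactness}; we have not seen them used for this purpose. The other ingredients have precedents. The criterion that we reprove as Proposition \ref{prop:criterion} is a Euclidean form of \cite[Theorem 8.8]{AK}, where it is obtained by slicing. Tasso \cite[Theorem 1.6]{Tasso} has shown by deeper methods that normality can be dropped from it if all orthogonal projections are used. In Lemma \ref{lem:boundary} we map $S$ to $\R^{k+1}$ by $k$ linear functions and one nonlinear function, as in \cite{DelNin}, and the computation is the one behind the usual formula for the boundary of a slice. Lemma \ref{lem:BV} is the scalar form of the Jerrard--Soner estimate; compare \cite{Lang} and \cite[Lemma A.1]{DLS}. Lemma \ref{lem:graph} is an instance of the well-known locality of normal currents; compare \cite[4.1.15]{Federer}. All the statements that we need among these are proved below.

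\subsection{The Lusin property}
The only fact about $BV$ functions that enters the proof of Theorem \ref{thm:boundary} is that, inside any set of positive measure, they agree with a $C^1$ function on a subset of positive measure. This classical result goes back to Calder\'on and Zygmund (see \cite[Section 6.6]{EG}). Its short proof is recalled in Appendix \ref{sec:lusin}.

\section{Preliminaries on currents}\label{sec:preliminaries}

Our notation is close to that of \cite{DelNin}; see \cite{Federer} for background. A $k$-current of finite mass is a measure $T=\tau\|T\|$, with $\tau$ a unit $k$-vector field and $\M(T)=\|T\|(\R^n)<\infty$. It acts on bounded Borel forms and can be restricted to Borel sets. It is \emph{normal} if $k=0$ or $\M(\partial T)<\infty$. For normal $T$ the identity $\langle\partial T,\omega\rangle=\langle T,d\omega\rangle$ extends, by mollification, to compactly supported forms of class $C^1$.

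We call $T$ \emph{integer rectifiable} if $T=\theta\tau\Hcal^k\restrict E$, where $E$ is countably $\Hcal^k$-rectifiable, $\theta$ is integrable and $\Z$-valued, and $\tau$ is a unit simple $k$-vector field spanning the approximate tangent space of $E$ almost everywhere. We call $T$ \emph{integral} if both $T$ and $\partial T$ are integer rectifiable.

\subsection{The area formula}
Let $R=\theta\tau\Hcal^d\restrict E$ be an integer rectifiable $d$-current, and let $F:\R^n\to\R^d$ be smooth and Lipschitz. Then there is $w\in L^1(\R^d;\Z)$ such that
\begin{equation}\label{eq:area}
\langle R,\eta(F)\,dF_1\wedge\dots\wedge dF_d\rangle=\int_{\R^d}\eta\,w\,d\Lcal^d
\quad\text{for all bounded Borel }\eta.
\end{equation}
Indeed, if $J=\langle dF_1\wedge\dots\wedge dF_d,\tau\rangle$, then $|J|$ is the Jacobian of $F$ along $E$. So \eqref{eq:area} is the area formula on rectifiable sets \cite[3.2.20]{Federer}, with $w(p)=\sum_{z\in E\cap F^{-1}(p)}\theta(z)\sign J(z)$.

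\subsection{Integer projections}
Let $T=\tau\|T\|$ be a $k$-current of finite mass. For each of the $\binom nk$ coordinate projections $\pi:\R^n\to\R^k$ we put
\[
d\pi:=d\pi_1\wedge\dots\wedge d\pi_k,\qquad \mu:=\langle d\pi,\tau\rangle\|T\|,
\]
and we call $(\pi,\mu)$ a \emph{component} of $T$. Each $|\mu|$ is at most $\|T\|$, and their sum is at least $\|T\|$. Once a component is fixed, we order the coordinates so that $\pi(x,y)=x$, and we write
\[
Pf:=\pi_\#(f\mu)\qquad\text{for }f\in L^1(|\mu|).
\]
The operator $P$ takes values in the Banach space of finite signed measures on $\R^k$, normed by total variation, and $\|Pf\|\le\int|f|\,d|\mu|$. We identify $u\in L^1(\R^k)$ with $u\Lcal^k$. Then
\[
\Zcal:=L^1(\R^k;\Z)
\]
is a closed subgroup of this Banach space. For $k=0$ the conventions are $d\pi=1$, $Pf=\int f\,d\mu$ and $\Zcal=\Z$.

\begin{definition}
The current $T$ has \emph{integer projections} if $P\one_A\in\Zcal$ for every component of $T$ and every Borel set $A\subseteq\R^n$.
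\end{definition}

In this case, splitting $A$ along a Hahn decomposition of $\mu$, we also get
\begin{equation}\label{eq:variation}
\pi_\#(|\mu|\restrict A)\in\Zcal\qquad\text{for every Borel set }A.
\end{equation}
In particular $\pi_\#|\mu|\ll\Lcal^k$. Hence every $Pf$ is an $L^1$ function, and it does not matter which Borel representative of it we use.

\section{Boundary rectifiability}\label{sec:boundary}

\subsection{Projections of a boundary, and the case of $1$-currents}
The next lemma is the only place where $S$ appears.

\begin{lemma}[Integer projections of a boundary]\label{lem:boundary}
If $S$ is as in Theorem \ref{thm:boundary}, then $T=\partial S$ has integer projections.
\end{lemma}

\begin{proof}
Fix a component $(\pi,\mu)$ of $T$ and a function $g\in C_c^\infty(\R^n)$. Let $w\in L^1(\R\times\R^k;\Z)$ be given by \eqref{eq:area} for $R=S$ and $F=(g,\pi)$. Take $\chi\in C_c^\infty((0,1))$ and $\psi\in C_c^\infty(\R^k)$, and let $X(s)=\int_0^s\chi$. The form $X(g)\psi(\pi)\,d\pi$ is smooth with compact support, so by Fubini's theorem
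\begin{align*}
\int_0^1\chi(t)\int_{\{g>t\}}\psi(\pi)\,d\mu\,dt
&=\langle T,X(g)\psi(\pi)\,d\pi\rangle
=\langle S,\chi(g)\psi(\pi)\,dg\wedge d\pi\rangle\\
&=\int_0^1\chi(t)\int_{\R^k}\psi(x)\,w(t,x)\,dx\,dt.
\end{align*}
Since $\chi$ is arbitrary, and $\psi$ may run through a countable dense subset of $C_0(\R^k)$, it follows that
\[
P\one_{\{g>t\}}=w(t,\cdot)\in\Zcal\qquad\text{for a.e. }t\in(0,1).
\]
Pick such a $t$ in $(\frac13,\frac23)$. For any Borel set $A$ we have $|\one_{\{g>t\}}-\one_A|\le3|g-\one_A|$, and thus
\[
\dist(P\one_A,\Zcal)\le3\int|g-\one_A|\,d|\mu|.
\]
As $C_c^\infty(\R^n)$ is dense in $L^1(|\mu|)$ and $\Zcal$ is closed, $P\one_A\in\Zcal$.
\end{proof}

\begin{remark}[The case $k=0$]\label{rem:zero}
This already proves Theorem \ref{thm:boundary} for $1$-currents. Indeed, let $\mu$ be a $0$-current with integer projections. By \eqref{eq:variation}, every ball centred in $\supp\mu$ has $|\mu|$-measure at least $1$, and hence so does its centre. Therefore $\mu$ is a finite sum of Dirac masses, and their weights are integers.
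\end{remark}

\emph{In the next four lemmas, $T$ is a normal $k$-current with integer projections, $k\ge1$, and $(\pi,\mu)$ is one of its components.}

\subsection{Selecting a single sheet}

\begin{lemma}[Least multiplicity]\label{lem:least}
Let $E\subseteq\R^n$ be a bounded Borel set with $\mu\restrict E\ge0$ and $\mu(E)>0$. Then there are a Borel set $A\subseteq E$, a Borel set $K\subseteq\R^k$ of positive measure and an integer $m\ge1$ such that $P\one_A=m\one_K$ and
\[
y=b(x)\quad\text{for $\mu$-a.e. }(x,y)\in A,\qquad\text{where }b:=\tfrac1mP(y\one_A).
\]
\end{lemma}

\begin{proof}
Let $m$ be the least positive integer such that, for some Borel set $A\subseteq E$, the function $P\one_A$ equals $m$ on a Borel set $K$ of positive measure. It exists because $\int P\one_E=\mu(E)>0$. Replacing $A$ by $A\cap\pi^{-1}(K)$, we get $P\one_A=m\one_K$.

Let $B\subseteq A$ be a Borel set. Since $0\le P\one_B\le m\one_K$, minimality forces $P\one_B=m\one_D$ for some Borel set $D\subseteq K$. Then
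\[
\mu(B\setminus\pi^{-1}(D))=0\qquad\text{and}\qquad\mu(B)=m\Lcal^k(D)=\mu(A\cap\pi^{-1}(D)),
\]
so $B$ and $A\cap\pi^{-1}(D)$ differ by a $\mu$-null set. Consequently
\[
\int_By\,d\mu=\int_DP(y\one_A)\,dx=\int b\,P\one_B\,dx=\int_Bb(x)\,d\mu .
\]
Since $B$ is arbitrary, $y=b(x)$ almost everywhere on $A$.
\end{proof}

\subsection{Regularity of the sheet}
So far $b$ is only measurable. The next two lemmas show that it agrees with a $BV$ map on part of $K$.

\begin{lemma}[Exact cutoff]\label{lem:cutoff}
Let $A\subseteq\R^n$ and $K\subseteq\R^k$ be Borel sets with $\Lcal^k(K)>0$. Then there are $\phi\in C_c^\infty(\R^n)$ and a Borel set $K'\subseteq K$ of positive measure such that $\phi=\one_A$ holds $|\mu|$-a.e.\ on $\pi^{-1}(K')$.
\end{lemma}

\begin{proof}
Choose a compact set $C\subseteq A$ and an open set $U\supseteq A$ with $|\mu|(U\setminus C)<\Lcal^k(K)$. Let $\phi\in C_c^\infty(U)$ equal $1$ on $C$, so that $\phi=\one_A$ outside $U\setminus C$. By \eqref{eq:variation}, $\pi_\#(|\mu|\restrict(U\setminus C))$ is a function with values in the nonnegative integers, and its integral is less than $\Lcal^k(K)$. It must therefore vanish on a set $K'\subseteq K$ of positive measure. This means that $(U\setminus C)\cap\pi^{-1}(K')$ is $|\mu|$-null.
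\end{proof}

\begin{lemma}[$BV$ estimate]\label{lem:BV}
If $f\in C_c^\infty(\R^n)$, then $Pf\in BV(\R^k)$, and for $1\le i\le k$
\[
|D_iPf|(\R^k)\le\|f\|_\infty\M(\partial T)+\|df\|_\infty\M(T).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the wedge product of the $dx_j$ with $j\ne i$, with the sign for which $dx_i\wedge\alpha=d\pi$. For $\psi\in C_c^\infty(\R^k)$,
\[
\int\partial_i\psi\,Pf\,dx=\langle T,f\,d(\psi(\pi))\wedge\alpha\rangle
=\langle\partial T,f\psi(\pi)\alpha\rangle-\langle T,\psi(\pi)\,df\wedge\alpha\rangle .
\]
Now take the supremum over all $\psi$ with $|\psi|\le1$.
\end{proof}

\subsection{Restriction to a graph}
By a \emph{$C^1$ graph} over $\pi$ we mean a set $\Gamma=\{(x,y):y=h(x)\}$ with $h\in C^1(\R^k;\R^{n-k})$. If $k=n$, this is all of $\R^n$.

\begin{lemma}[Orientation and multiplicity]\label{lem:graph}
If $\Gamma$ is a $C^1$ graph over $\pi$, then $T\restrict\Gamma$ is integer rectifiable.
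\end{lemma}

\begin{proof}
Let $g$ be one of the functions $g_l=y_l-h_l(x)$, $1\le l\le n-k$, and set $g^\eps=\eps\arctan(g/\eps)$. For every smooth $(k-1)$-form $\alpha$ with compact support,
\[
\langle T,dg^\eps\wedge\alpha\rangle=\langle\partial T,g^\eps\alpha\rangle-\langle T,g^\eps d\alpha\rangle .
\]
As $\eps\to0$ we have $g^\eps\to0$ uniformly, while $dg^\eps\to\one_{\{g=0\}}dg$ pointwise with $|dg^\eps|\le|dg|$. Hence $\int_{\{g=0\}}\langle dg\wedge\alpha,\tau\rangle\,d\|T\|=0$ for all $\alpha$. Thus, at $\|T\|$-a.e.\ point of $\Gamma$, the $k$-vector $\tau$ annihilates every $k$-covector that has some $dg_l$ as a factor.

Put $\gamma(x)=(x,h(x))$ and $\xi=\partial_1\gamma\wedge\dots\wedge\partial_k\gamma$. The covectors $dx_1,\dots,dx_k$, $dg_1,\dots,dg_{n-k}$ form a basis, and the dual basis begins with $\partial_1\gamma,\dots,\partial_k\gamma$. Expanding $\tau$ in the dual basis, we find $\tau=\langle d\pi,\tau\rangle\,\xi(x)$ at $\|T\|$-a.e.\ point of $\Gamma$. In other words $T\restrict\Gamma=\xi(x)\,\mu\restrict\Gamma$.

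Finally, $\gamma\circ\pi$ is the identity on $\Gamma$, so $\mu\restrict\Gamma=\gamma_\#(u\Lcal^k)$ with $u=P\one_\Gamma\in\Zcal$. By the area formula $\gamma_\#(|\xi|\Lcal^k)=\Hcal^k\restrict\Gamma$. Therefore
\[
T\restrict\Gamma=u(x)\,\frac{\xi(x)}{|\xi(x)|}\,\Hcal^k\restrict\Gamma .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}
The current $T=\partial S$ has finite mass and no boundary, so it is normal. It has integer projections by Lemma \ref{lem:boundary}. The theorem is thus a consequence of the following statement.

\begin{proposition}[Rectifiability criterion]\label{prop:criterion}
A normal $k$-current $T$ with integer projections is integer rectifiable.
\end{proposition}

\begin{proof}
By Remark \ref{rem:zero} we may take $k\ge1$. Consider all countable unions of $C^1$ graphs, each over some coordinate projection. This class is closed under countable unions, so it contains a set $G=\bigcup_j\Gamma_j$ of maximal $\|T\|$-measure.

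Suppose that $\|T\|(\R^n\setminus G)>0$. Then $|\mu|(\R^n\setminus G)>0$ for some component $(\pi,\mu)$. After replacing $T$ by $-T$ if necessary, the Hahn decomposition gives a bounded Borel set $E$, disjoint from $G$, with $\mu\restrict E\ge0$ and $\mu(E)>0$. Take $A,K,m,b$ from Lemma \ref{lem:least}, and then $\phi,K'$ from Lemma \ref{lem:cutoff}. We obtain
\[
b=\tfrac1mP(y\one_A)=\tfrac1mP(y\phi)\qquad\text{a.e. on }K'.
\]
The right-hand side is $BV$ by Lemma \ref{lem:BV}. By Lemma \ref{lem:lusin}, $b$ agrees with a $C^1$ map $h$ on a Borel set $K''\subseteq K'$ of positive measure. The graph of $h$ then contains $\mu$-almost all of $A\cap\pi^{-1}(K'')$. This set is disjoint from $G$ and has $\mu$-measure $m\Lcal^k(K'')>0$, contrary to the maximality of $G$.

So $T$ is concentrated on the union of the disjoint Borel sets $\Gamma_j\setminus\bigcup_{i<j}\Gamma_i$. By Lemma \ref{lem:graph} it is integer rectifiable on each of them. As $\M(T)<\infty$, it is integer rectifiable.
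\end{proof}

\section{Compactness of integral currents}\label{sec:compactness}

Here we need one more standard fact: a bounded sequence in $BV(\R^k)$, supported in a fixed compact set, is precompact in $L^1$ \cite[Theorem 3.23]{AFP}.

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
By weak compactness of measures we may assume that $T_j\weaksto T$ and $\|T_j\|\weaksto\lambda$, with $\lambda$ a finite measure. The current $T$ is normal, by lower semicontinuity of mass. It suffices to show that $T$ has integer projections. Indeed, $T$ is then integer rectifiable by Proposition \ref{prop:criterion}, and integral by Theorem \ref{thm:boundary}.

Fix a component $(\pi,\mu)$ of $T$, and let $P_j$ be the operator associated with $T_j$ and $\pi$. Each $T_j$ has integer projections, by \eqref{eq:area} with $R=T_j\restrict A$ and $F=\pi$. Let $\phi\in C_c^\infty(\R^n)$. The functions $P_j\phi$ converge to $P\phi$ as distributions, vanish outside $\pi(\supp\phi)$, and are bounded in $BV$ by Lemma \ref{lem:BV}. Hence $\|P_j\phi-P\phi\|\to0$. (For $k=0$ they are numbers, and this is immediate.)

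We now round $\phi$ to $0$ or $1$. The error
\[
\delta:=|\phi-\one_{\{\phi>1/2\}}|=\min\{|\phi|,|1-\phi|\}
\]
is continuous with compact support, and $P_j\one_{\{\phi>1/2\}}\in\Zcal$. Therefore
\[
\dist(P\phi,\Zcal)=\lim_j\dist(P_j\phi,\Zcal)\le\lim_j\int\delta\,d\|T_j\|=\int\delta\,d\lambda .
\]
For any Borel set $A$ we have $\delta\le|\phi-\one_A|$, and so
\[
\dist(P\one_A,\Zcal)\le\int|\phi-\one_A|\,d(|\mu|+\lambda).
\]
The infimum of the right-hand side over $\phi$ is zero. Thus $P\one_A\in\Zcal$.
\end{proof}

\appendix

\section{The Lusin property of \texorpdfstring{$BV$}{BV} functions}\label{sec:lusin}

The following argument is classical. It uses the theorem that a Lipschitz function on $\R^k$ coincides with a $C^1$ function outside a set of arbitrarily small measure \cite[3.1.16]{Federer}.

\begin{lemma}[Lusin property]\label{lem:lusin}
Let $u\in BV(\R^k;\R^d)$, and let $K\subseteq\R^k$ be a Borel set of positive measure. Then $u$ agrees with some $h\in C^1(\R^k;\R^d)$ on a Borel subset of $K$ of positive measure.
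\end{lemma}

\begin{proof}
Treating one coordinate of $u$ at a time and shrinking $K$ at each step, we may assume $d=1$. Let $\rho$ be a standard mollifier supported in $B_1(0)$, and set $u_r(x)=\int u(x+r\zeta)\rho(\zeta)\,d\zeta$. Then
\begin{align*}
\nabla u_r(x)&=r^{-k}\int\rho\Big(\frac{p-x}r\Big)\,dDu(p),\\
\partial_ru_r(x)&=r^{-k}\int\rho\Big(\frac{p-x}r\Big)\,\frac{p-x}r\cdot dDu(p),
\end{align*}
and both are bounded in modulus by $\|\rho\|_\infty r^{-k}|Du|(B_r(x))$. By Lebesgue's differentiation theorem, applied to $u$ and to the finite measure $|Du|$, for $L$ large enough the set
\[
K_L:=\big\{x\in K:\ \lim_{r\to0}u_r(x)=u(x),\ \ |Du|(B_r(x))\le Lr^k\text{ for all }r>0\big\}
\]
has positive measure. Let $x,x'\in K_L$ be distinct and let $r=|x-x'|$. Every ball of radius $r$ centred on the segment $[x,x']$ lies in $B_{2r}(x)$. Integrating the two derivative bounds, we get
\begin{align*}
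|u(x)-u(x')|&\le|u(x)-u_r(x)|+|u_r(x)-u_r(x')|+|u_r(x')-u(x')|\\
&\le(2+2^k)\|\rho\|_\infty L\,|x-x'|.
\end{align*}
So $u|_{K_L}$ is Lipschitz, and it extends to a Lipschitz function on $\R^k$. The extension coincides with a $C^1$ function outside a set of measure less than $\Lcal^k(K_L)$.
\end{proof}

\begin{thebibliography}{AFP00}

\bibitem[AFP00]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[AK00]{AK} L. Ambrosio and B. Kirchheim, Currents in metric spaces, \emph{Acta Math.} 185 (2000), 1--80.

\bibitem[DLS11]{DLS} C. De Lellis and E. Spadaro, Center manifold: a case study, arXiv:1103.3460 (2011).

\bibitem[DN26]{DelNin} G. Del Nin, Boundary rectifiability and compactness of integral currents via $BV$ functions, arXiv:2606.11185 (2026).

\bibitem[EG92]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

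\bibitem[Fed69]{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FF60]{FF} H. Federer and W. H. Fleming, Normal and integral currents, \emph{Ann. of Math.} 72 (1960), 458--520.

\bibitem[Jer02]{Jerrard} R. L. Jerrard, A new proof of the rectifiable slices theorem, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 1 (2002), 905--924.

\bibitem[JS02]{JS} R. L. Jerrard and H. M. Soner, Functions of bounded higher variation, \emph{Indiana Univ. Math. J.} 51 (2002), 645--677.

\bibitem[Lan11]{Lang} U. Lang, Local currents in metric spaces, \emph{J. Geom. Anal.} 21 (2011), 683--742.

\bibitem[Sol84]{Solomon} B. Solomon, A new proof of the closure theorem for integral currents, \emph{Indiana Univ. Math. J.} 33 (1984), 393--418.

\bibitem[Tas25]{Tasso} E. Tasso, Besicovitch--Federer projection theorem for measures, arXiv:2511.12636 (2025).

\bibitem[Whi89]{White89} B. White, A new proof of the compactness theorem for integral currents, \emph{Comment. Math. Helv.} 64 (1989), 207--220.

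\bibitem[Whi99]{White99} B. White, Rectifiability of flat chains, \emph{Ann. of Math.} 150 (1999), 165--184.

\end{thebibliography}

\end{document}
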